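\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\BZ{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\cQ{{\mathcal Q}}
\def\cY{{\mathcal Y}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fn{{\mathfrak n}}
\def\fq{{\mathfrak q}}
\def\fr{{\mathfrak r}}
\def\ad{\operatorname{ad}}
\def\Coker{\operatorname{Coker}}
\def\Ext{\operatorname{Ext}}
\def\TExt{\widehat{\operatorname{Ext}}{}}
\def\Coh{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\id{\operatorname{id}}
\def\Ker{\operatorname{Ker}}
\def\pd{\operatorname{pd}}
\def\Prim{\operatorname{P}}
\def\Tor{\operatorname{Tor}}
\def\bU{\overline{U}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Construction}[Lemma]{Construction}
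\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\title[Tate cohomology of the diagonal]
{Tate cohomology of the diagonal detects complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a complete intersection, Tate cohomology which vanishes in all high
degrees vanishes in every degree.

This paper proves a converse. A flat commutative $K$-algebra $A$,
essentially of finite type, is locally a complete intersection over $K$
precisely when the module $A$ over $A\otimes_KA$ satisfies Auslander's
condition on the vanishing of Ext, with arbitrary coefficients.

In particular, each Gorenstein algebra over a field, essentially of finite
type and not locally a complete intersection, has a countably generated
bimodule which is Gorenstein projective and self-orthogonal, but not
projective. Over each field there is an algebra of length five whose
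Tate--Hochschild cohomology realizes every vanishing pattern.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The Tate Ext groups $\TExt^i(M,N)$ of Avramov and Martsinkovsky \cite{AM}
were extended to all modules, finitely generated or not, by J\o rgensen
\cite{J}. A basic problem about them is to decide in which degrees they can
vanish.

Over a complete intersection they are rigid, in the sense that
\begin{equation}
\label{equ:rigid}
  \TExt^i(M,N)=0 \mbox{ for } i\gg0
  \quad\Longrightarrow\quad
  \TExt^i(M,N)=0 \mbox{ for all } i.
\end{equation}
For finitely generated modules this is due to Avramov and Buchweitz
\cite{AB}. The case $M=N$ gives the theorem of Auslander, Ding, and Solberg
\cite{ADS} that complete intersections satisfy the Auslander--Reiten
conjecture. The corresponding property of ordinary Ext is Auslander's
condition: If $\Ext^i(M,N)$ vanishes eventually, then it vanishes beyond a
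bound which depends only on $M$.

Outside complete intersections both behaviours occur. Huneke and Jorgensen
\cite{HJ} found other Gorenstein rings whose finitely generated modules
satisfy the condition. Jorgensen and \c{S}ega \cite{JS} constructed special
Gorenstein rings where it fails, using a scalar of infinite multiplicative
order.

The present paper shows that if one passes from $A$ to $R=A\otimes_KA$ and
allows countably generated modules, then failure is the rule. It happens for
\emph{every} $A$ which is not locally a complete intersection, in every
characteristic and without any grading. Moreover, the first argument can
always be taken to be the diagonal module $A$.

More precisely, let $K$ be noetherian and let $A$ be flat and essentially of
finite type over $K$. Theorem \ref{thm:diagonal} says that the following are
equivalent.
\begin{itemize}
\item $A$ is locally a complete intersection over $K$.
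\item Hochschild cohomology $\Ext_R^i(A,-)$ satisfies Auslander's condition.
\item Some syzygy of the $R$-module $A$ belongs to the resolving subcategory
generated by the next syzygy.
\end{itemize}
The last condition involves only finitely generated modules.

When $A$ is Gorenstein and $K$ is regular of finite dimension, it follows
that \eqref{equ:rigid} over $R$ characterizes complete intersections
(theorem \ref{thm:Tate}). So does the property that all resolving
subcategories of maximal Cohen--Macaulay $R$-modules are closed under
cosyzygies; this is a converse to a result of Dao and Takahashi \cite{DT},
see also Stevenson \cite{S}. In every other case there is a countably
generated, non-projective, Gorenstein projective $R$-module $M$ with
$\Ext_R^i(M,M^{(I)})=0$ for $i>0$ and each set $I$.

The failure of \eqref{equ:rigid} can be total. For any field $k$, let
\[
  A=k[x,y,z]/(x^2,\,y^2,\,xz,\,yz,\,z^2-xy).
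\]
Then each subset of $\BZ$ has the form $\{\,i\mid\TExt_R^i(A,N)\neq0\,\}$ for
some $N$ (theorem \ref{thm:patterns} and example \ref{exa:five}).

The closest earlier result is by Briggs, Iyengar, Letz, and Pollitz
\cite{BILP}, who built on \cite{L} and \cite{P}. They characterized complete
intersections by the proxy smallness of $A$ in the derived category of $R$.
That notion allows suspensions in both directions, whereas the issue here is
to tell the two directions apart, and to do so modulo projectives. The
present method also recovers the converse part of their theorem (remark
\ref{rmk:proxy}).

One limitation should be stressed. The modules $M$ and $N$ just mentioned
are only shown to be countably generated. The Auslander--Reiten conjecture
for finitely generated modules was recently disproved over non-commutative
algebras \cite{O}, but I do not settle it over commutative Gorenstein rings.
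See \cite{BM} for the state of that problem.

The proof studies $U=\Ext(k,k)$ as a bimodule over itself, where $k$ is a
residue field. If $A$ is not locally a complete intersection, then $U$ has a
large quotient which satisfies no generalized linear identity. This prevents
$U$ from being assembled out of its own shifts in one direction.

The material is arranged as follows.

Section \ref{sec:setup} fixes notation, and section \ref{sec:lemmas} has two
lemmas on the vanishing of Ext.

Sections \ref{sec:Hopf} and \ref{sec:bimodules} are the core. Section
\ref{sec:Hopf} constructs the quotient of $U$ (proposition \ref{pro:U}), and
section \ref{sec:bimodules} uses it to separate a bimodule from its shifts
(proposition \ref{pro:filtered}).

Section \ref{sec:diagonal} transfers this to $R$-modules and proves theorem
\ref{thm:diagonal}. Section \ref{sec:Tate} draws the conclusions about Tate
cohomology.

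\section{Setup}
\label{sec:setup}

\begin{Setup}
\label{set:blanket}
From now on, $K$ is a commutative noetherian ring and $A$ is a commutative
$K$-algebra which is flat and essentially of finite type. The ring
\[
  R=A\otimes_KA
\]
is noetherian, and $A$ is an $R$-module by multiplication. The algebra $A$ is
\emph{locally a complete intersection over $K$} if all local rings of its
fibres are complete intersections.
\end{Setup}

\begin{Definition}
For a class $\cY$ of finitely generated $R$-modules, $\langle\cY\rangle$ is
the smallest class which contains $\cY$ and $R$ and is closed under extensions
and direct summands.
\end{Definition}

Syzygies $\Omega^jX$ are taken in resolutions by finitely generated
projectives. By the horseshoe lemma,
$\langle\,\Omega^jX\mid j\geq0\,\rangle$ is closed under syzygies, so it is
the resolving subcategory generated by $X$.

\begin{Remark}
\label{rmk:Tate}
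Suppose that $R$ is Gorenstein of finite Krull dimension. Then $R$ is its own
dualizing complex, so the Tate Ext groups of \cite{J} are defined.

Each module $M$ has a complete resolution, that is, a totally acyclic complex
$T$ of projectives with a chain map to a projective resolution of $M$ which is
bijective in all sufficiently negative degrees. Moreover,
\[
  \TExt_R^i(M,N)=\Coh^i\Hom_R(T,N)
\]
by \cite[lem.\ 2.6]{J}, whose proof does not use finite generation. If $M$ is
finitely generated, then the modules in $T$ can be taken to be so too.

A module $M$ is Gorenstein projective precisely when $\Ext_R^i(M,P)=0$ for
$i>0$ and each projective $P$. In this case $\TExt_R^i(M,N)=\Ext_R^i(M,N)$
for $i>0$, while $\TExt_R^0(M,N)$ is $\Hom_R(M,N)$ modulo the maps which
factor through projectives. The finitely generated Gorenstein projective
modules are the maximal Cohen--Macaulay modules. See \cite{AM} and \cite{EJ}.
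\end{Remark}

\begin{Remark}
\label{rmk:Hopf}
Graded objects over a field $k$ obey the Koszul sign rule. Commutators and
centres are meant in the graded sense, and $\Sigma^{-1}$ raises degrees by
one.

By a \emph{Hopf algebra} $H$ I mean one which is connected, non-negatively
graded, finite dimensional in each degree, and generated by its Lie algebra
$\Prim(H)$ of primitive elements. The augmentation ideal is $H_+$. The
following facts from Milnor and Moore \cite{MM} will be used.
\begin{enumerate}
\item $H$ is free over each Hopf subalgebra. A Lie ideal of $\Prim(H)$
generates a normal Hopf subalgebra. If $Z$ is normal and a graded subspace
$E\subseteq H$ maps isomorphically to $H/\!/Z=H/Z_+H$, then multiplication
$Z\otimes E\to H$ is bijective.
\item $H$ is the enveloping algebra of $\Prim(H)$, restricted in positive
characteristic. Hence a surjection of Hopf algebras is surjective on
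primitives.
\end{enumerate}
The \emph{depth} of $H$ is the least $m$ with $\Ext_H^m(k,H)\neq0$, where all
internal degrees are included.

If $B$ is a noetherian local ring with residue field $k$, then
$\Ext_B(k,k)$ is a Hopf algebra in this sense \cite[sec.\ 10]{A}. It has
finite depth by F\'elix, Halperin, Jacobsson, L\"ofwall, and Thomas
\cite{FHJLT}. If $\dim_k\Ext_B^n(k,k)$ is bounded by a polynomial in $n$,
then $B$ is a complete intersection by Gulliksen \cite{G}.
\end{Remark}

\section{Some lemmas}
\label{sec:lemmas}

The first lemma of this section bounds vanishing over complete intersections.
The second produces vanishing, and is a countable case of the construction of
Eklof and Trlifaj \cite{ET}. Both arguments are standard.

\begin{Lemma}
\label{lem:bound}
Suppose $R=Q/I$, where $Q$ is commutative noetherian and $I$ is locally
generated by a regular sequence. Let $M$ and $N$ be $R$-modules with
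$\pd_QM\leq b$. If $\Ext_R^i(M,N)=0$ for $i\gg0$, then $\Ext_R^i(M,N)=0$ for
$i>b$.
\end{Lemma}

\begin{proof}
Treating the connected components of $\operatorname{Spec}R$ separately, I can
assume that the projective $R$-module $I/I^2$ has constant rank $c$. Since
$\Tor^Q_q(R,R)=\Lambda^q(I/I^2)$ is projective, the change of rings spectral
sequence takes the form
\[
  E_2^{pq}=\Hom_R\big(\Lambda^q(I/I^2),\Ext_R^p(M,N)\big)
  \Longrightarrow\Ext_Q^{p+q}(M,N).
\]
If $s$ is the largest integer with $\Ext_R^s(M,N)\neq0$, then the corner term
$E_2^{sc}$ is non-zero and survives. So $s+c\leq b$.
\end{proof}

\begin{Lemma}
\label{lem:envelope}
Let $X$ be a finitely generated $R$-module and let $\cY$ be a countable set of
finitely generated $R$-modules. There is a chain
$X=M_0\subseteq M_1\subseteq\cdots$ with union $M$ which satisfies the
following.
\begin{enumerate}
\item Each $M_{i+1}/M_i$ is a finite direct sum of modules from $\cY$.
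\item $\Ext_R^1(Y,M)=0$ for $Y$ in $\cY$.
\item If the inclusion $X\to M$ factors through a projective module, then
$X$ is in $\langle\,\Omega Y\mid Y\in\cY\,\rangle$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\cY=\{Y_0,Y_1,\ldots\}$. Given $M_i$, pick finitely many generators of
the $R$-module $\Ext_R^1(Y_j,M_i)$ for each $j\leq i$. Together they define an
extension $M_{i+1}$ as in (1), and they map to zero in
$\Ext_R^1(Y_j,M_{i+1})$. This gives (2), because $\Ext_R^1(Y_j,-)$ commutes
with directed unions.

If $X\to M$ factors through a projective, then it factors through a finitely
generated one, and so the same is true of $X\to M_i$ for some $i$. Take a
surjection $P\to M_i$ from a finitely generated projective, and let $L$ be the
preimage of $X$. The map $X\to M_i$ lifts to $P$, and the lift splits the
surjection $L\to X$. But $L$ is a syzygy of $M_i/X$, so it belongs to
$\langle\,\Omega Y\mid Y\in\cY\,\rangle$ by (1) and the horseshoe lemma.
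\end{proof}

\section{Hopf algebras of finite depth}
\label{sec:Hopf}

This section shows that a Hopf algebra of finite depth has no generalized
linear identities once finitely many central elements have been factored out.

Lemmas \ref{lem:depth} and \ref{lem:centralizer} adapt arguments from
\cite{FHJLT} and \cite{FHT}. Lemma \ref{lem:identities} is a graded relative
of the results of Bergen and Passman \cite{BP} on linear identities in
enveloping algebras.

\begin{Lemma}
\label{lem:depth}
Let $H$ be a Hopf algebra of finite depth.
\begin{enumerate}
\item Each normal Hopf subalgebra has finite depth.
\item Let $H=H_0\to H_1\to\cdots$ be a sequence where
$H_{i+1}=H_i/z_iH_i$ for a non-zero homogeneous central primitive $z_i$. Then
each $H_i$ has finite depth, and the sequence is finite.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a normal Hopf subalgebra $Z$ there is a spectral sequence
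\[
  \Ext^p_{H/\!/Z}(k,\Ext_Z^q(k,H))\Longrightarrow\Ext_H^{p+q}(k,H).
\]

(1) The free graded $Z$-module $H$ is finite dimensional in each degree, so it
is a product of shifts of $Z$. Hence $\Ext_Z(k,Z)=0$ would give
$\Ext_Z(k,H)=0$, and then $\Ext_H(k,H)=0$.

(2) Apply the spectral sequence to $k[z_i]\subseteq H_i$. If $z_i$ is not
nilpotent, then $k[z_i]$ is a polynomial ring, and
$\Ext^q_{k[z_i]}(k,H_i)$ is a shift of $H_{i+1}$ for $q=1$ and zero otherwise.
So the depth drops by one. If $z_i$ is nilpotent, then $k[z_i]$ is
self-injective and the same holds with $q=0$, so the depth is unchanged.

Thus all the depths are finite. If the sequence is infinite, then after
discarding its first terms I can assume that each $z_i$ is nilpotent.

Let $Z_i\subseteq H$ be generated by the kernel of $\Prim(H)\to\Prim(H_i)$.
The $z_j$ lift to primitives of $H$, so $H_i=H/\!/Z_i$. Comparing Hilbert
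series shows that the $Z_i$ form a strictly increasing chain of finite
dimensional Hopf algebras. Their top degrees $s_i$ tend to infinity. Let $Z$
be their union, a normal Hopf subalgebra of $H$.

The algebra $Z_i$ is Frobenius with socle in degree $s_i$, and $Z$ is free
over it. So $\Ext_{Z_i}(k,Z)$ lives in internal degrees $\geq s_i$. Write
$Z^\vee$ for the graded dual of $Z$. Then $\Ext_{Z_i}(k,Z)$ is the graded dual
of $\Tor^{Z_i}(Z^\vee,k)$, which therefore vanishes in any given internal
degree for $i\gg0$. Taking the colimit gives $\Tor^Z(Z^\vee,k)=0$, that is,
$\Ext_Z(k,Z)=0$. This contradicts (1).
\end{proof}

\begin{Lemma}
\label{lem:centralizer}
Let $H$ have finite depth and no non-zero central primitive. Then no non-zero
primitive commutes with all primitives of sufficiently high degree.
\end{Lemma}

\begin{proof}
Suppose that the Lie ideal
\[
  \fc=\{\,v\in\Prim(H)\mid[v,\Prim(H)^{>n}]=0\,\}
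\]
is non-zero for some $n$. It is infinite dimensional, since otherwise its
elements of top degree would be central. So $\fa=\fc^{>n}$ is an infinite
dimensional abelian Lie ideal.

The subalgebra $Z$ generated by $\fa$ is graded commutative, and has finite
depth by lemma \ref{lem:depth}(1). By lemma \ref{lem:depth}(2), factoring out
primitives from $Z$ one by one leads to $k$ in finitely many steps. Hence $Z$
is finitely generated, so it is generated by a finite dimensional graded
subspace $\fa_0$ of $\fa$.

In characteristic zero this gives $\fa\subseteq\Prim(Z)=\fa_0$, a
contradiction.

In characteristic $p$, let $v\in\fa$ be homogeneous. If $v$ is even or $p=2$,
then $v^p$ is primitive and $[v^p,x]=\ad(v)^px=0$ for each primitive $x$. So
$v^p=0$. In the remaining case $v^2=\frac12[v,v]=0$. Hence $Z$ is finite
dimensional, again a contradiction.
\end{proof}

\begin{Remark}
Let $H_{(n)}$ be the normal Hopf subalgebra generated by $\Prim(H)^{>n}$. The
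map $H\to H/\!/H_{(n)}$ is bijective in degrees $\leq n$, so by remark
\ref{rmk:Hopf}(1),
\begin{equation}
\label{equ:free}
  H_{(n)}\otimes H^{\leq n}\longrightarrow H\quad\mbox{is injective}.
\end{equation}

With $\Delta u=\sum u'\otimes u''$ and antipode $S$, the adjoint action on a
graded $H$-bimodule is
\[
  \ad(u)x=\sum(-1)^{|u''||x|}\,u'xS(u'').
\]
For primitive $u$ this is $[u,x]$. The adjoint action on $H$ preserves
$H_{(n)}$.
\end{Remark}

\begin{Lemma}
\label{lem:identities}
Let $H$ have finite depth and no non-zero central primitive. Let
$a_i,b_i\in H$ and $n\geq0$. If
\[
  \sum a_ixb_i=0\quad\mbox{for each even }x\in H_{(n)},
\]
then $\sum a_i\otimes b_i=0$ in $H\otimes H$.
\end{Lemma}

\begin{proof}
I first show that if $\ad(u)$ kills the even part of some $H_{(n)}$, then
$u=0$. Otherwise, take a homogeneous counterexample $u$ of least degree $d$,
allowing $n$ to vary. Clearly $d>0$. Write
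\[
  \Delta u=u\otimes1+1\otimes u+\sum_ju_j'\otimes u_j'',
\]
where the $u'_j$ are linearly independent and the $u'_j,u''_j$ are homogeneous
of degrees strictly between $0$ and $d$.

Fix an even homogeneous $x\in H_{(n)}$ and let $m\geq\max\{n,|x|+d\}$. For
each even $y\in H_{(m)}$,
\[
  0=\ad(u)(yx)=\sum_j(\ad(u_j')y)(\ad(u_j'')x).
\]
By \eqref{equ:free} for $m$, this gives
$\sum_j\ad(u_j')y\otimes\ad(u_j'')x=0$. So for each homogeneous linear form
$\alpha$ on $H$, the element $\sum_j\alpha(\ad(u_j'')x)\,u_j'$ kills the even
part of $H_{(m)}$. It is zero by the minimality of $d$, whence
$\ad(u_j'')x=0$ for each $j$. Since $x$ was arbitrary, minimality now gives
$u_j''=0$. So $u$ is primitive.

The element $u$ commutes with the even primitives of degree $>n$. If there are
odd primitives of arbitrarily high degree, let $x$ be one of degree $>n$, and
let $y\neq0$ be one of degree $>|x|+d$. Then
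\[
  0=[u,yx]=[u,y]x\pm y[u,x],
\]
and \eqref{equ:free} gives $[u,y]\otimes x\pm y\otimes[u,x]=0$. The two terms
have different bidegrees, so $[u,x]=0$. In either case $u$ commutes with all
primitives of high degree, contradicting lemma \ref{lem:centralizer}.

To prove the lemma, note that $u\otimes c\mapsto\sum u'\otimes S(u'')c$ is a
linear automorphism of $H\otimes H$. Let $\sum u_j\otimes c_j$ be the preimage
of $\sum a_i\otimes b_i$, with the $c_j$ linearly independent. Increase $n$ so
that all $c_j$ are in $H^{\leq n}$. For each even $x\in H_{(n)}$,
\[
  0=\sum a_ixb_i=\sum(\ad(u_j)x)\,c_j.
\]
So $\ad(u_j)x=0$ by \eqref{equ:free}, and the first part gives $u_j=0$.
\end{proof}

\begin{Proposition}
\label{pro:U}
Let $B$ be a noetherian local ring with residue field $k$, and suppose that
$B$ is not a complete intersection. Then $U=\Ext_B(k,k)$ has a normal Hopf
subalgebra $Z$ with the following properties.
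\begin{enumerate}
\item $\bU=U/\!/Z$ is different from $k$, has finite depth, and has no
non-zero central primitive.
\item Each element of $Z$ is killed by $\ad(U_+^m)$ for some $m$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Factor out homogeneous central primitives one at a time. By lemma
\ref{lem:depth} the process stops,
\[
  U=U_0\longrightarrow U_1\longrightarrow\cdots\longrightarrow U_c=\bU,
  \qquad U_{i+1}=U_i/z_iU_i,
\]
and $\bU$ has finite depth. If $\bU=k$, then the Hilbert series of $U$ is
bounded coefficientwise by $\prod_i(1-t^{|z_i|})^{-1}$, and $B$ is a complete
intersection by Gulliksen's theorem. This proves (1).

Let $\fr_i$ be the kernel of $\Prim(U)\to\Prim(U_i)$, and let $Z$ be generated
by $\fr_c$. Then $\bU=U/\!/Z$ because primitives lift. The image of
$\fr_{i+1}$ in $U_i$ consists of primitives which vanish in
$U_i/\!/k[z_i]$. These lie in $k[z_i]$, so they are central. Thus
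$[\Prim(U),\fr_{i+1}]\subseteq\fr_i$. By the Leibniz rule, a product of
$r\geq1$ elements of $\fr_c$ is killed by any $rc$ successive commutators with
primitives. This proves (2).
\end{proof}

\section{Bimodules over the Ext algebra}
\label{sec:bimodules}

This section introduces a class of $U$-bimodules which contains $U$ and is
closed under kernels and cokernels, even modulo torsion. Inside it, the shifts
of $U$ can be distinguished (proposition \ref{pro:filtered}).

\begin{Setup}
Let $U$, $Z$, and $\bU$ be as in proposition \ref{pro:U}. Fix a graded
subspace $E\subseteq U$ which maps isomorphically to $\bU$, so that
$Z\otimes E\to U$ is bijective. Bimodules are graded $U$-bimodules on which
$k$ acts centrally, and morphisms have degree zero.
\end{Setup}

\begin{Definition}
For a bimodule $N$, set
\[
  N^\flat=\{\,w\in N\mid\ad(U_+^m)w=0\mbox{ for some }m\,\}.
\]
Call $N$ \emph{standard} if it is zero in all sufficiently low degrees and
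multiplication $N^\flat\otimes E\to N$ is bijective.
\end{Definition}

\begin{Remark}
\label{rmk:flat}
The space $N^\flat$ is functorial in $N$. It is stable under $\ad(U)$, and
under multiplication by $Z$ because of proposition \ref{pro:U}(2).

Moreover, $\bU^\flat=k$. Otherwise, taking commutators would lead to a
non-zero central element $a$ of positive degree. Then $ax-xa=0$ for each even
$x$, and lemma \ref{lem:identities} would give $a\otimes1=1\otimes a$.
\end{Remark}

\begin{Lemma}
\label{lem:standard}
\mbox{}
\begin{enumerate}
\item If $N$ is standard, then the spaces $F^iN=(N^\flat)^{\geq i}E$ are
sub-bimodules, and $F^iN/F^{i+1}N\cong(N^\flat)^i\otimes\bU$.
\item $U$ and $\bU$ are standard, and $U^\flat=Z$. Shifts of standard
bimodules are standard.
\item If $\varphi$ is a morphism of standard bimodules, then $\Ker\varphi$ and
$\Coker\varphi$ are standard, with $(\Ker\varphi)^\flat=\Ker(\varphi^\flat)$
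and $(\Coker\varphi)^\flat=\Coker(\varphi^\flat)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $N$ be a bimodule which is zero in low degrees. Suppose that
$W\subseteq N^\flat$ is a graded subspace, stable under $\ad(U)$ and right
multiplication by $Z$, for which $W\otimes E\to N$ is bijective.

The space $F^i=W^{\geq i}E=W^{\geq i}U$ is a right submodule. It is also a
left submodule, since $pw=\pm wp+[p,w]$ for primitive $p$. In $F^i/F^{i+1}$
the elements of $W^i$ are central and killed by $Z_+$, so
$F^i/F^{i+1}\cong W^i\otimes\bU$ as bimodules. This proves (1).

I claim that $W=N^\flat$. If $w\in N^\flat$ is homogeneous and lies in $F^i$,
then its image in $W^i\otimes\bU$ lies in $W^i\otimes k$ by remark
\ref{rmk:flat}. So $w$ can be moved into $F^{i+1}$ by subtracting an element
of $W$ of the same degree. Start with $i\ll0$ and repeat until $i>|w|$, when
nothing is left.

Now (2) follows by taking $W=Z$ and $W=k$; the statement on shifts is clear.
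For (3), note that $\varphi$ is identified with $\varphi^\flat\otimes E$, and
take $W=\Ker(\varphi^\flat)$ and $W=\Coker(\varphi^\flat)$.
\end{proof}

\begin{Definition}
A bimodule $N$ is \emph{torsion} if $U_+^mN=0$ for some $m$. The torsion
bimodules form a Serre subcategory. The quotient of the category of bimodules
by this subcategory is denoted by $\cQ$.
\end{Definition}

\begin{Lemma}
\label{lem:full}
The quotient functor to $\cQ$ is fully faithful on standard bimodules.
\end{Lemma}

\begin{proof}
Let $N$ and $N'$ be standard, and write $J=U_+^m$ and $F^i=F^iN'$.

By lemma \ref{lem:identities}, the ring $\bU$ is prime. Since $\bU_+\neq0$,
the image of $J$ in $\bU$ is a non-zero ideal, so it annihilates no non-zero
element of $\bU$. The filtration $F^i$ then shows that
\begin{equation}
\label{equ:torsionfree}
  Jv=0\mbox{ implies }v=0\quad\mbox{for }v\in N'.
\end{equation}
Hence $\Hom_{\cQ}(N,N')$ is the colimit over $m$ of $\Hom(U_+^mN,N')$. I must
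show that each morphism $\psi:JN\to N'$ extends uniquely to $N$. Uniqueness
follows from \eqref{equ:torsionfree}.

Let $N_1$ be the set of $w\in N$ for which there is a $v\in N'$ with
$\psi(bw)=bv$ for all $b\in J$. By \eqref{equ:torsionfree}, the element $v$ is
unique. So $N_1$ is a sub-bimodule containing $JN$, and $w\mapsto v$ extends
$\psi$ to a morphism $N_1\to N'$, also denoted by $\psi$. It is enough to
prove $N^\flat\subseteq N_1$.

If this fails, then by taking commutators I can find a homogeneous
$w\in N^\flat\setminus N_1$ with $[p,w]\in N_1$ for each primitive $p$. Put
$e=|w|$. The element $w$ is central modulo $N_1$, so I can define
\[
  \lambda(b)=\psi(bw),\qquad\rho(b)=\psi(wb)\qquad\mbox{for }b\in J.
\]
If $p$ is primitive of degree $>n$, then $\psi([p,w])$ is an element of
$N'^\flat$ of degree $>e+n$, so it lies in $F^{e+n+1}$. By the Leibniz rule,
$\psi(wx-xw)\in F^{e+n+1}$ for each even $x\in U_{(n)}$. Therefore
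\begin{equation}
\label{equ:congruence}
  \lambda(b)xb'\equiv bx\rho(b')\pmod{F^{e+n+1}}
\end{equation}
for all $n\geq0$, all even $x\in U_{(n)}$, and all $b,b'\in J$.

Suppose that $\lambda$ and $\rho$ are not both zero, and let $i$ be maximal
so that all their values lie in $F^i$. Reduce \eqref{equ:congruence} modulo
$F^{i+1}$, with $n$ large. Let $\lambda_t,\rho_t:J\to\bU$ be the components of
the reductions of $\lambda,\rho$ along a basis $(v_t)$ of $(N'^\flat)^i$.
Since $U_{(n)}$ maps onto $\bU_{(n)}$, lemma \ref{lem:identities} gives
\[
  \lambda_t(b)\otimes\overline{b'}
  =(-1)^{i|b|}\,\overline b\otimes\rho_t(b')
\]
for homogeneous $b,b'\in J$. There is a $b_0\in J$ with $\overline{b_0}\neq0$,
so there are scalars $c_t$ with $\rho_t(b)=c_t\overline b$ and
$\lambda_t(b)=(-1)^{i|b|}c_t\overline b$ for all $b$. Evaluating at $b_0$ shows
that only finitely many $c_t$ are non-zero. Thus $v=\sum c_tv_t$ satisfies
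\[
  \lambda(b)\equiv bv,\qquad\rho(b)\equiv vb\pmod{F^{i+1}}.
\]
Here $v\neq0$ by the choice of $i$, so comparing degrees gives $i=e$.

The maps $b\mapsto\lambda(b)-bv$ and $b\mapsto\rho(b)-vb$ have degree $e$. They
still satisfy \eqref{equ:congruence}, because $vx-xv\in F^{e+n+1}$ for even
$x\in U_{(n)}$. Their values lie in $F^{e+1}$, so by the argument just given
they are zero.

In all cases, there is a $v$ with $\psi(bw)=bv$ for each $b\in J$. This says
that $w$ is in $N_1$, a contradiction.
\end{proof}

\begin{Definition}
Let $\cF$ be the class of objects of $\cQ$ which have a finite filtration with
standard factors. For $d\in\BZ$, let $\cF_d$ be the subclass where each factor
$N$ can be chosen to satisfy $(N^\flat)^d=0$.
\end{Definition}

\begin{Proposition}
\label{pro:filtered}
\mbox{}
\begin{enumerate}
\item Let $f:L\to N$ be a morphism in $\cQ$ between objects of $\cF$. Then
$\Ker f$ and $\Coker f$ are in $\cF$. If $L$ is in $\cF_d$ then so is
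$\Ker f$, and if $N$ is in $\cF_d$ then so is $\Coker f$.
\item $\Sigma^{-j}U$ is in $\cF_d$ if $j>d$. If $Z=k$, then it is in $\cF_d$
whenever $j\neq d$.
\item $\Sigma^{-d}U$ is not a direct summand of an object of $\cF_d$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Fix filtrations of $L$ and $N$ of lengths $r$ and $s$, where zero factors
are allowed. I show by induction on $r+s$ that $\Ker f$ and $\Coker f$ have
filtrations of the required kinds, of lengths $r$ and $s$. For $r=s=1$ this is
lemmas \ref{lem:full} and \ref{lem:standard}(3).

If $r>1$, let $L'\subseteq L$ be the first step of the filtration. Induction
applies first to $f':L'\to N$ and then to $f'':L/L'\to\Coker f'$. This
suffices, because $\Coker f=\Coker f''$ and there is an exact sequence
\[
  0\to\Ker f'\longrightarrow\Ker f\longrightarrow\Ker f''\to0.
\]
The case $s>1$ is dual.

(2) This holds because $(\Sigma^{-j}U)^\flat=\Sigma^{-j}Z$.

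(3) Let $N$ be standard with $(N^\flat)^d=0$. A morphism of bimodules
$N\to\Sigma^{-d}\bU$ sends $N^\flat$ into $\Sigma^{-d}k$, so it is zero. By
lemma \ref{lem:full}, no object of $\cF_d$ has a non-zero morphism to
$\Sigma^{-d}\bU$ in $\cQ$. By the same lemma, the projection
$\Sigma^{-d}U\to\Sigma^{-d}\bU$ is non-zero in $\cQ$.
\end{proof}

\section{Syzygies of the diagonal}
\label{sec:diagonal}

This section sends $R$-modules to the category $\cQ$ (construction
\ref{con:h}) and deduces the main result (theorem \ref{thm:diagonal}).

\begin{Construction}
\label{con:h}
Suppose that $\fq$ is a prime of $A$ at which the fibre of $K\to A$ is not a
complete intersection. Let $k$ be the residue field at $\fq$, put
$B=k\otimes_KA$, and let $\fn$ be the kernel of the surjection $B\to k$.

The local ring $B_{\fn}$ is a flat local extension of the local ring of the
fibre at $\fq$, so it is not a complete intersection \cite{A75}. Hence
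sections \ref{sec:Hopf} and \ref{sec:bimodules} apply to
\[
  U=\Ext_B(k,k)=\Ext_{B_{\fn}}(k,k).
\]

Let $G$ be a free resolution of $k$ over $B$. If $X$ is an $R$-module, or a
bounded complex of $R$-modules, with projective resolution $P$, then
$P_k=k\otimes_KP$ is a complex over $B\otimes_kB$. Set
\[
  h(X)=\Coh^*\Hom_B(G,P_k\otimes_BG),
\]
where the tensor product uses the second copy of $B$ and $\Hom$ uses the
first.

The DG algebra $\Hom_B(G,G)$ acts on this complex from the left through
$P_k\otimes_BG$, and from the right by precomposition. So $h(X)$ is a
$U$-bimodule. The construction respects suspensions and mapping cones. Hence a
short exact sequence $0\to X'\to X\to X''\to0$ gives an exact sequence of
bimodules
\begin{equation}
\label{equ:long}
  \Sigma^{-1}h(X'')\to h(X')\to h(X)\to h(X'')\to\Sigma h(X').
\end{equation}
\end{Construction}

\begin{Lemma}
\label{lem:h}
Consider the situation of construction \ref{con:h}.
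\begin{enumerate}
\item $h(A)\cong U$, and $h(P)$ is torsion for each finitely generated
projective $P$. Hence $h(\Omega^jA)\cong\Sigma^{-j}U$ in $\cQ$.
\item Suppose that $h(Y)$ is in $\cF_d$ for each $Y$ in $\cY$, and that
$h(X)\cong\Sigma^{-d}U$ in $\cQ$. Then $X$ is not in $\langle\cY\rangle$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Both $A$ and $R$ are flat over $K$. So if $P$ resolves $A$, then $P_k$
resolves $B$, and $P_k\otimes_BG\to G$ is a quasi-isomorphism which respects
the actions. This gives $h(A)\cong U$.

Next, $h(R)=\Coh^*\Hom_B(G,B\otimes_kG)$. As a complex of vector spaces, $G$
is homotopy equivalent to $k$. So a chain map $u:G\to G$ of positive degree
has a $k$-linear null homotopy, and $\id_B\otimes u$ has a $B$-linear one.
Thus $U_+h(R)=0$. The statement on projectives follows, and \eqref{equ:long}
then gives $h(\Omega X)\cong\Sigma^{-1}h(X)$ in $\cQ$.

(2) Call a finitely generated module good if $h$ sends it into $\cF_d$. The
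module $R$ and the modules in $\cY$ are good. If $X'$ and $X''$ are good, then
the two outer terms of \eqref{equ:long} are in $\cF$. By proposition
\ref{pro:filtered}(1), the middle term is an extension of two objects of
$\cF_d$. So the good modules are closed under extensions.

It follows that the direct summands of good modules are also closed under
extensions, so they include all of $\langle\cY\rangle$. But $X$ is not such a
summand, by proposition \ref{pro:filtered}(3).
\end{proof}

\begin{Remark}
\label{rmk:presentation}
Write $R=Q/I$, where $Q$ is a localization of a polynomial ring over $K$ in
$b$ variables. Since $A$ is flat over $K$ and finitely generated over $Q$, it
satisfies $\pd_QA\leq b$.

If $A$ is locally a complete intersection over $K$, then so is $R$, by base
change and composition. The ideal $I$ is then locally generated by a regular
sequence. See \cite[sec.\ 19.3]{EGA}.
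\end{Remark}

\begin{Theorem}
\label{thm:diagonal}
The following conditions are equivalent.
\begin{enumerate}
\item $A$ is locally a complete intersection over $K$.
\item There is an integer $b$ so that each $R$-module $N$ with
$\Ext_R^i(A,N)=0$ for $i\gg0$ satisfies $\Ext_R^i(A,N)=0$ for $i>b$.
\item For some $n\geq0$, the module $\Omega^nA$ belongs to the resolving
subcategory generated by $\Omega^{n+1}A$.
\end{enumerate}
If they fail, then for each $n\geq1$ there is a countably generated
$R$-module $N$ with
\[
  \Ext_R^n(A,N)\neq0\quad\mbox{and}\quad\Ext_R^i(A,N)=0\mbox{ for }i>n.
\]
\end{Theorem}

\begin{proof}
(1) $\Rightarrow$ (2) follows from remark \ref{rmk:presentation} and lemma
\ref{lem:bound}.

(3) $\Rightarrow$ (1): If (1) fails, then construction \ref{con:h} applies.
For $j>n$, the object $h(\Omega^jA)$ is in $\cF_n$ by lemma \ref{lem:h}(1) and
proposition \ref{pro:filtered}(2). So $\Omega^nA$ is not in
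$\langle\,\Omega^jA\mid j>n\,\rangle$ by lemma \ref{lem:h}(2).

Finally, suppose that (3) fails, and let $n\geq1$. Apply lemma
\ref{lem:envelope} with $X=\Omega^nA$ and
$\cY=\{\,\Omega^jA\mid j\geq n\,\}$, and call the resulting module $N$. Then
$\Ext_R^i(A,N)=0$ for $i>n$. The inclusion $\Omega^nA\to N$ does not factor
through a projective, so it defines a non-zero class in $\Ext_R^n(A,N)$. This
proves the last statement, and hence also (2) $\Rightarrow$ (3).
\end{proof}

\begin{Remark}
\label{rmk:proxy}
In the situation of construction \ref{con:h}, let $X$ be a perfect complex in
the thick subcategory generated by $A$. The proof of proposition
\ref{pro:filtered}(1) also works in the category of bimodules itself. So
$h(X)$ is a summand of a bimodule which has a finite filtration with standard
factors. It is also torsion, and hence zero by \eqref{equ:torsionfree}.

Thus $X$ is not supported at the point of the diagonal given by $\fq$. This is
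the converse part of \cite[thm.\ A]{BILP}.
\end{Remark}

\section{Vanishing of Tate cohomology}
\label{sec:Tate}

This section applies the preceding results to Gorenstein algebras, where Tate
cohomology is computed by complete resolutions.

\begin{Setup}
\label{set:Gorenstein}
In addition to setup \ref{set:blanket}, let $K$ be regular of finite Krull
dimension and let $A$ be Gorenstein. Then $R$ is flat over $A$ with Gorenstein
fibres, so it is Gorenstein of finite Krull dimension, and remark
\ref{rmk:Tate} applies. Condition (1) of theorem \ref{thm:diagonal} now says
that all local rings of $A$ are complete intersections \cite{A75}.

Let $T$ be a complete resolution of $A$ by finitely generated projective
$R$-modules, and put $X_j=\Coker(T^{-j-1}\to T^{-j})$ for $j\in\BZ$. Then
$X_{j+1}$ is a syzygy of $X_j$, and $X_j=\Omega^jA$ for $j\gg0$.
\end{Setup}

\begin{Lemma}
\label{lem:Tate}
Suppose that $A$ is not locally a complete intersection, and let $d\in\BZ$.
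There is a countably generated $R$-module $N$ with $\TExt_R^d(A,N)\neq0$ and
$\TExt_R^i(A,N)=0$ for $i>d$.

If the algebra $U$ from construction \ref{con:h} has no non-zero central
primitive, then $N$ can be chosen with $\TExt_R^i(A,N)=0$ for all $i\neq d$.
\end{Lemma}

\begin{proof}
Let $D$ be the set of integers $i>d$ in the first case, and the set of
integers $i\neq d$ in the second, where $Z=k$. By lemma \ref{lem:h}(1) and
\eqref{equ:long}, there are isomorphisms $h(X_j)\cong\Sigma^{-j}U$ in $\cQ$
for all $j\in\BZ$. So proposition \ref{pro:filtered}(2) and lemma
\ref{lem:h}(2) show that $X_d$ is not in $\langle\,X_i\mid i\in D\,\rangle$.

Apply lemma \ref{lem:envelope} with $X=X_d$ and
$\cY=\{\,X_{i-1}\mid i\in D\,\}$, and call the resulting module $N$. Then
\[
  \TExt_R^i(A,N)=\Ext_R^1(X_{i-1},N)=0\quad\mbox{for }i\in D.
\]
The inclusion $X_d\to N$ does not factor through a projective, so its class in
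$\TExt_R^d(A,N)$ is non-zero.
\end{proof}

\begin{Theorem}
\label{thm:Tate}
In setup \ref{set:Gorenstein}, the following are equivalent.
\begin{enumerate}
\item $A$ is locally a complete intersection.
\item For all $R$-modules $M$ and $N$, if $\TExt_R^i(M,N)=0$ for $i\gg0$, then
$\TExt_R^i(M,N)=0$ for all $i$.
\item For each countably generated $R$-module $N$, if $\TExt_R^i(A,N)=0$ for
$i>0$, then $\TExt_R^0(A,N)=0$.
\item A countably generated Gorenstein projective $R$-module $M$ is projective
if $\Ext_R^i(M,M^{(I)})=0$ for $i>0$ and each set $I$.
\item Each resolving subcategory of maximal Cohen--Macaulay $R$-modules is
closed under cosyzygies.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) $\Rightarrow$ (2): The ring $Q$ from remark \ref{rmk:presentation} now has
finite global dimension, say $g$. Given $i$, a suitable cokernel $C$ in a
complete resolution of $M$ satisfies
\[
  \TExt_R^{i+j}(M,N)=\Ext_R^{g+1+j}(C,N)\quad\mbox{for }j\geq0.
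\]
So lemma \ref{lem:bound} gives $\TExt_R^i(M,N)=0$.

(2) $\Rightarrow$ (3) is clear, and (3) $\Rightarrow$ (1) is lemma
\ref{lem:Tate}.

(2) $\Rightarrow$ (4): The hypothesis on $M$ gives $\TExt_R^i(M,M)=0$ for
$i>0$, and hence for $i=0$. So $\id_M$ factors through a projective.

(4) $\Rightarrow$ (5): Let $X$ be maximal Cohen--Macaulay. Apply lemma
\ref{lem:envelope} with $\cY=\{\,\Omega^jX\mid j\geq0\,\}$ to get a module $M$.
Let $L$ be either a projective module or a direct sum of copies of $M$. Then
$\Ext_R^i(\Omega^jX,L)=0$ for $i>0$ and $j\geq0$. Since $M$ is the union of a
chain whose factors are finite sums of the $\Omega^jX$, Eklof's lemma
\cite[lem.\ 1]{ET} gives $\Ext_R^i(M,L)=0$ for $i>0$.

So $M$ is Gorenstein projective, and it is projective by (4). Lemma
\ref{lem:envelope}(3) now shows that $X$ is in the resolving subcategory
generated by $\Omega X$. Taking $X$ to be a cosyzygy gives (5).

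(5) $\Rightarrow$ (1): For $n\geq\dim R$, the module $\Omega^nA$ is maximal
Cohen--Macaulay, and it is a cosyzygy of $\Omega^{n+1}A$. So condition (3) of
theorem \ref{thm:diagonal} holds.
\end{proof}

\begin{Theorem}
\label{thm:patterns}
In setup \ref{set:Gorenstein}, suppose that $A$ is not locally a complete
intersection, and that the algebra $U$ from construction \ref{con:h} has no
non-zero central primitive. Then for each subset $S\subseteq\BZ$ there is a
countably generated $R$-module $N$ with
\[
  \TExt_R^i(A,N)\neq0\quad\Longleftrightarrow\quad i\in S.
\]
\end{Theorem}

\begin{proof}
For each $d\in S$, lemma \ref{lem:Tate} gives a module whose Tate cohomology
is non-zero exactly in degree $d$. Let $N$ be the direct sum of these modules.
The functor $\TExt_R^i(A,-)$ commutes with direct sums, because $T$ consists of
finitely generated modules.
\end{proof}

\begin{Example}
\label{exa:five}
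Let $K=k$ be any field, and let
\[
  A=k[x,y,z]/(x^2,\,y^2,\,xz,\,yz,\,z^2-xy).
\]
This algebra has Hilbert series $1+3t+t^2$, and its multiplication in degree
one is a non-degenerate form. So it is Gorenstein. It is not a complete
intersection, since it needs five relations.

The quadratic dual is
$k\langle\xi,\eta,\zeta\rangle/(\eta\xi+\xi\eta+\zeta^2)$. With the order
$\eta>\zeta>\xi$, the leading word $\eta\xi$ does not overlap itself, so the
words which avoid $\eta\xi$ form a basis. Hence $A$ is Koszul and the dual is
$U$, by \cite{Pr}.

Multiplication by $\zeta$ on either side takes basis words to basis words. So
a central element of degree $m>0$ must be a multiple of $\zeta^m$. But
$\zeta^m\xi$ and $\xi\zeta^m$ are different basis words. Thus $U$ has no
non-zero central element of positive degree, and theorem \ref{thm:patterns}
applies.

So every vanishing pattern of Tate cohomology occurs over the commutative
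Gorenstein ring $R$ of length $25$, with the first argument fixed as the
cyclic module $A$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{ADS} M.~Auslander, S.~Ding, and \O.~Solberg, \emph{Liftings and weak
liftings of modules}, J. Algebra \textbf{156} (1993), 273--317.

\bibitem{A75} L.~L.~Avramov, \emph{Flat morphisms of complete intersections},
Soviet Math. Dokl. \textbf{16} (1975), 1413--1417.

\bibitem{A} L.~L.~Avramov, \emph{Infinite free resolutions}, in ``Six lectures
on commutative algebra'', Progr. Math. \textbf{166}, Birkh\"auser, 1998,
1--118.

\bibitem{AB} L.~L.~Avramov and R.-O.~Buchweitz, \emph{Support varieties and
cohomology over complete intersections}, Invent. Math. \textbf{142} (2000),
285--318.

\bibitem{AM} L.~L.~Avramov and A.~Martsinkovsky, \emph{Absolute, relative, and
Tate cohomology of modules of finite Gorenstein dimension}, Proc. London Math.
Soc. (3) \textbf{85} (2002), 393--440.

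\bibitem{BP} J.~Bergen and D.~S.~Passman, \emph{Delta methods in enveloping
rings}, J. Algebra \textbf{133} (1990), 277--312.

\bibitem{BM} B.~B\"ohmler and R.~Marczinzik, \emph{Tor and Ext vanishing
results for commutative Artinian rings}, arXiv:2608.09701.

\bibitem{BILP} B.~Briggs, S.~B.~Iyengar, J.~C.~Letz, and J.~Pollitz,
\emph{Locally complete intersection maps and the proxy small property},
arXiv:2007.08562.

\bibitem{DT} H.~Dao and R.~Takahashi, \emph{The radius of a subcategory of
modules}, Algebra Number Theory \textbf{8} (2014), 141--172.

\bibitem{ET} P.~C.~Eklof and J.~Trlifaj, \emph{How to make Ext vanish}, Bull.
London Math. Soc. \textbf{33} (2001), 41--51.

\bibitem{EJ} E.~E.~Enochs and O.~M.~G.~Jenda, ``Relative homological
algebra'', de Gruyter, 2000.

\bibitem{FHJLT} Y.~F\'elix, S.~Halperin, C.~Jacobsson, C.~L\"ofwall, and
J.-C.~Thomas, \emph{The radical of the homotopy Lie algebra}, Amer. J. Math.
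\textbf{110} (1988), 301--322.

\bibitem{FHT} Y.~F\'elix, S.~Halperin, and J.-C.~Thomas, \emph{Elliptic Hopf
algebras}, J. London Math. Soc. (2) \textbf{43} (1991), 545--555.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem{G} T.~H.~Gulliksen, \emph{On the deviations of a local ring}, Math.
Scand. \textbf{47} (1980), 5--20.

\bibitem{HJ} C.~Huneke and D.~A.~Jorgensen, \emph{Symmetry in the vanishing of
Ext over Gorenstein rings}, Math. Scand. \textbf{93} (2003), 161--184.

\bibitem{JS} D.~A.~Jorgensen and L.~M.~\c{S}ega, \emph{Nonvanishing cohomology
and classes of Gorenstein rings}, Adv. Math. \textbf{188} (2004), 470--490.

\bibitem{J} P.~J\o rgensen, \emph{Tate cohomology over fairly general rings},
arXiv preprint, 2004.

\bibitem{L} J.~C.~Letz, \emph{Local to global principles for generation time
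over commutative noetherian rings}, arXiv:1906.06104.

\bibitem{MM} J.~W.~Milnor and J.~C.~Moore, \emph{On the structure of Hopf
algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

\bibitem{O} OpenAI, \emph{An explicit counterexample to the Auslander--Reiten
conjecture}, preprint, 2026, github.com/openai/math.

\bibitem{P} J.~Pollitz, \emph{The derived category of a locally complete
intersection ring}, arXiv:1805.07627.

\bibitem{Pr} S.~B.~Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc.
\textbf{152} (1970), 39--60.

\bibitem{S} G.~Stevenson, \emph{Duality for bounded derived categories of
complete intersections}, arXiv:1206.2724.

\end{thebibliography}

\end{document}
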